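\documentclass[leqno,12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\O{{\cal O}}
\def\W{{\cal W}}
\def\P{{\cal P}}
\def\db{\overline{\partial}}
\def\Ent{\mathop{\rm Ent}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\eps{\varepsilon}
\newcommand{\st}[2]{\par\medskip{\sc #1.} {\it #2}\par\medskip}
\newcommand{\pa}[1]{\par\smallskip{\it #1.}}
\newcommand{\se}[1]{\par\bigskip{\bf #1.}}

\begin{document}

\begin{center}
A CHARACTERIZATION OF REMOVABLE SINGULARITIES\\
FOR INTEGRABLE CR FUNCTIONS\\
ON STRICTLY PSEUDOCONVEX BOUNDARIES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Singularities of CR functions have been investigated along two lines. The first asks when functions given off a closed set extend holomorphically, and it leads to hulls: see \cite{J1}, \cite{LU} and the surveys \cite{CS}, \cite{MP4}, \cite{ST2}. The second asks when an $L^p$ function which is CR off a closed set is CR everywhere: see \cite{AC}, \cite{HP}, \cite{J2}, \cite{KR}, \cite{MP1}, \cite{MP2}.

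For $p<2$, most theorems of the second kind have been deduced from theorems of the first kind. Merker and Porten, who did this in every codimension, pointed out that the role of hulls in the problem was not understood \cite{MP1}. They later described a characterization of removable sets as out of reach, even on hypersurfaces \cite{MP3}. We give one here for all compact subsets of a strictly pseudoconvex boundary and all $p<2$.

Let $D=\{\rho<0\}\Subset\C^n$, $n\geq 2$, be a strictly pseudoconvex domain with ${\cal C}^\infty$ boundary $M$ and surface measure $\sigma$. Put $\delta=-\rho$. A compact set $K\subset M$ is {\it $L^p$-removable} if every $f\in L^p(M)$ which is CR on $M\setminus K$, in the sense of distributions, is CR on $M$.

A {\it one-sided neighborhood} of $M\setminus K$ is a set $\omega=U\cap D$, with $U\supset M\setminus K$ open in $\C^n$. We call $K$ {\it $\W$-removable} if every function holomorphic on such an $\omega$ agrees, on a smaller one-sided neighborhood, with a function holomorphic on $D$. This is the form which the wedge removability of \cite{MP1} takes on $M$.

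Let $\P$ be the cone of real continuous functions on $\overline D$ which are plurisubharmonic (psh) in $D$. A {\it Jensen measure} for $z\in D$ is a probability measure $\mu$ on $M$ with $u(z)\leq\int u\,d\mu$ for all $u\in\P$. Its {\it entropy} is $\Ent\mu=\int g\log g\,d\sigma$ if $\mu=g\sigma$, and $+\infty$ if $\mu$ has no density.

\st{Theorem 1}{Let $1\leq p<2$. A compact set $K\subset M$ is $L^p$-removable if and only if both of the following conditions hold.

{\rm (i)} $K$ is $\W$-removable.

{\rm (ii)} There is a constant $C$ such that every $z\in D$ has a Jensen measure $\mu$ with ${\rm supp}\,\mu\cap K=\emptyset$ and
$$\Ent\mu\leq n\log\frac{1}{\delta(z)}+C.$$}

\st{Corollary 1}{The $L^p$-removable compact sets are the same for all $p\in[1,2)$.}

For thin sets the second condition can be omitted.

\st{Theorem 2}{Let $1\leq p<2$ and let $K\subset M$ be compact, with Hausdorff measure ${\cal H}^{2n-2}(K)=0$. Then $K$ is $L^p$-removable if and only if it is $\W$-removable.}

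\st{Corollary 2}{Let $n=2$ and $1\leq p<2$. Every $L^p$-removable compact set $K$ is $\O(\overline D)$-convex. The converse holds if ${\cal H}^2(K)=0$.}

In general, however, $\W$-removability does not imply $L^p$-removability, and no smaller gauge can replace $r^{2n-2}$ in Theorem 2.

\st{Theorem 3}{Let $D$ be the unit ball and let $\gamma$ be a Hausdorff gauge with $\gamma(r)/r^{2n-2}\to0$ as $r\to0$. There is a polynomially convex, $\W$-removable compact set $K\subset M$, with ${\cal H}^\gamma(K)=\sigma(K)=0$, which is not $L^p$-removable for any $p<\infty$.}

Some comments will place these statements among the known ones.

\pa{a. Earlier work} By Harvey and Polking \cite{HP}, sets of finite ${\cal H}^{2n-3}$-measure are $L^2$-removable. Their cut-off method weakens as $p$ decreases and gives nothing for $p=1$. The passage from holomorphic extension to $L^p$-removability is due to Anderson and Cima \cite{AC} and to J\"oricke \cite{J2}. It was developed in \cite{MP1}, \cite{MP2}, \cite{MP3} for sets of zero codimension-two measure and for subsets of submanifolds. All these results are sufficient conditions. The ``if'' part of Theorem 2 is a slicing argument of the same kind, and we claim no new idea for it.

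One case of the necessity of (i) is accessible by classical means. On the sphere in $\C^2$, a compact set which is not polynomially convex carries a nonzero measure orthogonal to the polynomials. Henkin's solution of $\db_b$ (\cite{HE}, see also \cite{AIW}) turns this measure into a nonremovable function in $L^p$, $p<4/3$. That argument reaches neither $4/3\leq p<2$ nor $n\geq3$. To our knowledge, Theorems 1 and 3 and Corollary 1 are new even on that sphere.

\pa{b. Limits of the statement} We do not characterize removability for $p\geq2$ or on general CR manifolds. Theorem 1 is false in both settings.

\smallskip{\sc Example 1.} A nonempty transverse intersection of $M$ with a complex hyperplane is $L^2$-removable by \cite{HP}, but it is not $\W$-removable.

\smallskip{\sc Example 2.} On $N=\{\Im z_2=(\Re z_1)^3\}\subset\C^2$ put $u=\Re z_1$, $x=\Re z_2$, $E=\{u=x=0\}$. The CR vector field is $L=\partial_{\bar z_1}-\frac{3i}{2}u^2\partial_x$. For a cut-off $\chi$, the functions $L[\chi(u/\eps,x/\eps^3)]$ are bounded in $L^4_{loc}$, so $E$ is removable for $L^{4/3}_{loc}$. But $1/z_2$ belongs to $L^1_{loc}(N)$ and has poles on both sides of the minimal hypersurface $N$. So $E$ is neither $\W$- nor $L^1$-removable.

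\pa{c. Entropy and analytic discs} The boundary distribution of an analytic disc attached to $M$ and centered at $z$ is a Jensen measure, and so is any average of such distributions. Conversely, Jensen measures are weak limits of boundary distributions of analytic discs (\cite{BS}, \cite{PO}; this will not be used). Every Jensen measure for $z$ has entropy at least $n\log(1/\delta(z))-C$, see 3.1. So (ii) says that discs can avoid $K$ and still be as evenly spread as possible, up to a bounded loss. In this sense the two ingredients of \cite{MP1}, a hull theorem and a well distributed family of discs missing the singularity, are also necessary.

\pa{d. Outline of the proofs} The main task is to construct singular integrable CR functions, knowing nothing about the shape of $K$.

\pa{Step 1: A boundary estimate} We solve $\db$ on any Stein Riemann domain over $D$, with any psh weight, in norms which approximate the Hardy norm on $M$. This rests on the twisted estimate of Ohsawa and Takegoshi \cite{OT}. Related boundary estimates on $D$ itself are due to Berndtsson \cite{BE}.

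\pa{Step 2: The envelope} If the envelope of holomorphy of a one-sided neighborhood of $M\setminus K$ is not $D$, we either separate two of its sheets or extend a simple pole from a complex line. A simple pole is in $L^p$ exactly when $p<2$. To pass from $L^2$ to $L^p$ we use a device of Berndtsson and P\u aun \cite{BP}, which was applied to Bergman spaces in \cite{NZZ}.

\pa{Step 3: The entropy} By duality, (ii) is an inequality for psh functions. We reduce it to an inequality for holomorphic functions, in the spirit of Demailly's approximation theorem \cite{D1}. The loss must be bounded uniformly up to $M$, and Step 1 provides this.

\smallskip
Section 1 contains the tools. The two halves of Theorem 1 occupy Sections 2 and 3. Theorems 2 and 3 are proved in Sections 4 and 5.

\se{1. Preliminaries} {\sc 1.0. Notations.} We choose the smooth defining function $\rho$ so that $\rho-|z|^2$ is strictly psh near $\overline D$. For small $t>0$, the hypersurface $M_t=\{\delta=t\}$ is identified with $M$ by the gradient flow, and boundary values are limits of restrictions to $M_t$. Functions on $D$ and Lebesgue measure $dV$ are pulled back to Riemann domains over $D$ without change of notation. The letters $c,C$ denote positive constants. Both sides of Theorem 1 are false for $K=M$, so we assume $K\neq M$.

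\smallskip{\sc 1.1. Known results.} We shall use the following.

\smallskip{\bf (A)} {\it Hardy spaces} (\cite{STE}, \cite{ST1}, \cite{BEA}). Let $1\leq p<\infty$. The space $H^p(D)$ consists of the $F\in\O(D)$ for which $\int_{M_t}|F|^pd\sigma$ stays bounded as $t\to0$. Taking boundary values in $L^p$ identifies it with the space of CR functions in $L^p(M)$. One has
\begin{equation}\label{pt}
|F(z)|^p\leq C\delta(z)^{-n}\int_M|F|^p\,d\sigma ,
\end{equation}
and $\O(D)\cap{\cal C}(\overline D)$ is dense in $H^p(D)$.

\smallskip{\bf (B)} {\it Lewy extension in $L^1$} (see \cite{MP1}, Proposition 1.12). Let $V\subset M$ be open and $q\in V$. There is a ball $B$ about $q$ such that each CR function $f\in L^1(V)$ is the $L^1_{loc}$ boundary value on $B\cap M$ of a unique $F\in\O(B\cap D)$. The map $f\mapsto F$ is continuous.

\smallskip{\bf (C)} {\it The twisted estimate} (\cite{D2}, Proposition 3.1). Let $\Omega$ be a Stein Riemann domain over $\C^n$. Let $\Phi,\eta,\lambda$ be smooth real functions, with $\eta,\lambda$ positive and bounded, such that
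$$\Theta=\eta\,i\partial\db\Phi-i\partial\db\eta-\lambda^{-1}i\partial\eta\wedge\db\eta>0.$$
For a smooth $\db$-closed $(0,1)$-form $\alpha$ there is a solution of $\db v=\alpha$ with
$$\int_\Omega(\eta+\lambda)^{-1}|v|^2e^{-\Phi}dV\leq C_n\int_\Omega|\alpha|^2_\Theta\,e^{-\Phi}dV,$$
whenever the right side is finite.

\smallskip{\bf (D)} {\it Extension.} Let $\Omega$ be as in (C), let $z'$ denote the last $r$ coordinates, $1\leq r\leq n$, and let $Y=\{z'=0\}\subset\Omega$. Let $\varphi$ and $h>|z'|^2$ be smooth, with $\varphi$ and $-\log h$ psh. Then each $f\in\O(Y)$ has an extension $g\in\O(\Omega)$ with
$$\int_\Omega|g|^2e^{-\varphi}h^{-r}dV\leq C_n\int_Y|f|^2e^{-\varphi}dV_Y,$$
whenever the right side is finite. For $r=n$, $dV_Y$ is counting measure. This is \cite{D3}, Theorem 2.8, for $\psi=r\log(|z'|^2/h)<0$ and the weight $\Phi=\varphi+r\log h$. Its hypothesis holds because $\Phi+a\psi$ is psh for $a\geq1$.

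\smallskip{\bf (E)} {\it Convexity.} If $K$ is polynomially convex and $M\setminus K$ is connected, every smooth CR function on $M\setminus K$ extends holomorphically to $D$ \cite{LU}. For $n=2$, all continuous CR functions on $M\setminus K$ extend to $D$ if and only if $K$ is $\O(\overline D)$-convex \cite{ST2}.

Under either hypothesis of (E), $K$ is $\W$-removable. Indeed, given $\omega$, take a smooth $\chi\geq0$ with zero set $K$, so small that $D_1=\{\delta>\chi\}$ is a strictly pseudoconvex perturbation of $D$ and $D\setminus D_1\subset\omega$. Then apply (E) to $K\subset bD_1$. Together with (B), this shows that for $n=2$ the $\W$-removable sets are exactly the $\O(\overline D)$-convex ones. So Corollary 2 follows from Theorems 1 and 2.

\smallskip
We begin with the dual form of condition (ii), a variant of Edwards' duality \cite{ED}.

\st{Lemma 1.2}{Let $L\subset M$ be compact, $z\in D$ and $S\in\R$. There is a Jensen measure for $z$, supported in $L$ and of entropy at most $S$, if and only if
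$$e^{u(z)}\leq e^S\int_Le^u\,d\sigma\qquad\hbox{for all }u\in\P.$$}

{\it Proof.} Either condition implies $\sigma(L)>0$. For a probability measure $\mu$ on $L$ and a continuous $u$, concavity of the logarithm gives
\begin{equation}\label{gibbs}
\int u\,d\mu\leq\Ent\mu+\log\int_Le^u\,d\sigma ,
\end{equation}
with equality when $\mu$ is proportional to $e^u\sigma|_L$. This proves the ``only if'' part.

For the converse, recall that $\Ent$ is convex, lower semicontinuous and bounded below on the weakly compact set of probability measures on $L$. Let $u_1,\dots,u_k\in\P$ vanish at $z$. Consider the set $Z$ of those $(y_0,\dots,y_k)\in\R^{k+1}$ for which some such measure satisfies $y_0\geq\Ent\mu$ and $y_i\geq-\int u_i\,d\mu$, $1\leq i\leq k$. It is closed and convex. If $(S,0,\dots,0)\notin Z$, separation gives $t_0,\dots,t_k\geq0$ and $c>0$ with
$$t_0\Ent\mu-\sum_{i\geq1}t_i\int u_i\,d\mu\geq t_0S+c$$
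for all $\mu$ of finite entropy. As $\Ent$ is bounded below, we may increase $t_0$ slightly and assume $t_0>0$. The equality case of (\ref{gibbs}) for $u=\sum t_iu_i/t_0$ gives $\int_Le^ud\sigma<e^{-S}$, against the hypothesis.

Hence the compact sets $\{\mu:\Ent\mu\leq S,\ \int u\,d\mu\geq0\}$, for $u\in\P$ with $u(z)=0$, have the finite intersection property. A common element is the required measure. $\square$

\smallskip
Surface measure is not available on a general domain over $D$. We replace it by the measures
$$d\nu_\eps=w_\eps(\delta)\,dV,\qquad w_\eps(t)=e^{-t}+\eps^{-1}e^{-t/\eps},\qquad0<\eps<1.$$
Uniformly in $\eps$, we have $c\,dV\leq d\nu_\eps\leq\delta^{-1}dV$ and $\nu_\eps(D)\leq C$.

\st{Proposition 1.3}{Let $\Omega$ be a Stein Riemann domain over $D$ and let $\varphi$ be smooth and psh on $\Omega$. Let $G<0$ be psh on $D$, with $e^G$ smooth, and let $T>0$. Suppose that $g$ is holomorphic on $\Omega_T=\{G<-T\}\subset\Omega$ and that
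$$I=\int_{\Omega_T}|g|^2e^{-\varphi}\delta^{-1}dV<\infty .$$
Then for each $\eps$ there is $F\in\O(\Omega)$ such that $|F-g|^2e^{-G}$ is locally integrable on $\Omega_T$ and
$$\int_\Omega|F|^2e^{-\varphi}d\nu_\eps\leq CI,$$
where $C$ depends only on $T$ and $n$.}

{\it Proof.} Put $\tau(t)=t+(1-e^{-t})+\eps(1-e^{-t/\eps})$. Then $t\leq\tau\leq3t$, $1\leq\tau'\leq3$ and $\tau''=-w_\eps$. In (C) take
$$\eta=\tau(\delta),\qquad\lambda=\frac{\tau'(\delta)^2}{w_\eps(\delta)},\qquad\Phi=\varphi+\log(e^G+s)+e^G,$$
with $s>0$. Since $tw_\eps(t)\leq1$, we have $\eta+\lambda\leq12/w_\eps(\delta)$. The terms in $\partial\delta\wedge\db\delta$ cancel in $\Theta$, leaving
$$\Theta=\eta\,i\partial\db\Phi+\tau'(\delta)\,i\partial\db\rho>0 .$$
In particular $\Theta\geq\delta e^G\,i\partial G\wedge\db G$ where $G$ is finite.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-T-2]$ and to $0$ on $[-T-1,\infty)$. Put $\alpha=\db(\chi(G)g)=g\chi'(G)\db G$. On its support $G\geq-T-2$, so $|\alpha|^2_\Theta\,e^{-\Phi}\leq C|g|^2e^{-\varphi}/\delta$ there. Apply (C) and take a weak limit as $s\to0$. We get $v$ with $\db v=\alpha$ and
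$$\int_\Omega|v|^2e^{-\varphi-G}d\nu_\eps\leq CI .$$
As $G<0$ and $d\nu_\eps\leq\delta^{-1}dV$, the function $F=\chi(G)g-v$ has both properties. $\square$

\smallskip
The next lemma explains how removability acts on the limit $\eps\to0$.

\st{Lemma 1.4}{Let $1<p\leq2$, let $K$ be $L^p$-removable {\rm (}possibly empty{\rm )} and let $\varphi\in{\cal C}(\overline D)$. Let $F_j$ be holomorphic on a one-sided neighborhood $\omega$ of $M\setminus K$ and converge locally uniformly to $F$. Suppose that
$$\int_\omega|F_j|^pe^{-\varphi}d\nu_{\eps_j}\leq N,\qquad\eps_j\to0 .$$
Then $F$ agrees near $M\setminus K$ with some $\widetilde F\in H^p(D)$, and $\int_M|\widetilde F|^pe^{-\varphi}d\sigma\leq CN$, where $C$ depends only on $\rho$.}

{\it Proof.} Write $\omega=U\cap D$ with $U\cap M=M\setminus K$. Since $w_\eps\geq1/(e\eps)$ on $(0,\eps)$, there are $t_j\in(0,\eps_j)$ with
$$\int_{M_{t_j}\cap\,\omega}|F_j|^pe^{-\varphi}d\sigma\leq CN .$$
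Extend $F_j$ by zero to the rest of $M_{t_j}$ and regard it as a function on $M$. A subsequence converges weakly in $L^p(M)$ to a function $f$ with $\int|f|^pe^{-\varphi}d\sigma\leq CN$. Also $F_j\to F$ weakly in $L^p(\omega)$. Stokes' formula on $\{\delta>t_j\}$ therefore gives in the limit
$$\int_DF\,\db\theta=\int_Mf\,\theta$$
for each test form $\theta$ of type $(n,n-1)$ supported in $U$.

Taking $\theta=\db\theta'$, we see that $f$ is CR on $M\setminus K$, hence on $M$. By (A) it is the boundary value of some $\widetilde F\in H^p(D)$, which satisfies the same identity. So the function equal to $F-\widetilde F$ on $\omega$ and to $0$ on $U\setminus D$ is $\db$-closed in $U$. It must vanish on every component of $U$ which meets $M$. $\square$

\se{2. Proof of Theorem 1: necessity} Let $K$ be $L^p$-removable. Increasing $p$ if necessary, we assume $1<p<2$.

The indicator function of a component of $M\setminus K$ is CR off $K$, hence on $M$. Its holomorphic extension satisfies $F^2=F$ and is constant. So $M\setminus K$ is connected, and every one-sided neighborhood of it contains a connected one.

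Fix a connected one-sided neighborhood $\omega$, and let $\pi:\Omega\to\C^n$ be its envelope of holomorphy. It is a connected Stein Riemann domain containing $\omega$, and $\pi(\Omega)\subset D$ because $D$ is pseudoconvex. Condition (i) amounts to the following.

\st{Proposition 2.1}{The map $\pi$ is a biholomorphism of $\Omega$ onto $D$.}

{\it Proof.} We shall use this observation twice.

\smallskip
$(*)$ {\it Let $q=p$ or $q=2$, and let $F_\eps\in\O(\Omega)$ satisfy $\sup_\eps\int_\Omega|F_\eps|^qd\nu_\eps<\infty$. Then some sequence $F_{\eps_j}$ converges locally uniformly to $\widetilde F\circ\pi$, with $\widetilde F\in\O(D)$.}

\smallskip
Indeed, the family is normal because $d\nu_\eps\geq c\,dV$. Since $\nu_\eps(\omega)\leq C$, the integrals $\int_\omega|F_\eps|^pd\nu_\eps$ are bounded. Lemma 1.4 and the identity principle give $(*)$.

\pa{Step one: there is only one sheet} Suppose that $x\neq y$ have the same image, which we take as origin. Let $R>{\rm diam}\,D$. By (D), with $r=n$, $h=R^2$ and $\varphi=0$, there is $g\in\O(\Omega)\cap L^2(\Omega)$ with $g(x)=1$ and $g(y)=0$.

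Put $G=n\log(|z|^2/R^2)$, and take $T$ so large that $\{G<-T\}\Subset D$. Proposition 1.3 gives functions $F_\eps$ with $\int_\Omega|F_\eps|^2d\nu_\eps\leq C$. As $e^{-G}$ is not integrable near $0$, they satisfy $F_\eps(x)=1$ and $F_\eps(y)=0$. This contradicts $(*)$. So we may regard $\Omega$ as a pseudoconvex subdomain of $D$.

\pa{Step two: extension of a pole in $L^2$} Suppose $\Omega\neq D$. There are points $b\in\Omega$ and $a\in D\cap b\Omega$ such that the segment $[b,a)$ lies in $\Omega$. After a translation and a unitary map, $a=0$ and $b$ is on the line $\ell=\{z'=0\}$, where $z'=(z_2,\dots,z_n)$. The function $1/z_1$ is holomorphic on $\ell\cap\Omega$. Since $p<2$,
$$A=\int_{\ell\cap D}|z_1|^{-p}\,dV_\ell<\infty .$$

Put $h=\delta+|z'|^2$. As $-h$ is psh, so is $-\log h$. Thus
$$G=(n-1)\log(|z'|^2/h)$$
is negative and psh on $D$, and $e^G$ is smooth. Take $T=(n-1)\log2$. On $\{G<-T\}=\{|z'|^2<\delta\}$ we have $\delta^{-1}\leq2h^{-1}\leq Ch^{1-n}$.

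Let $\Omega'\Subset\Omega$ be a pseudoconvex domain containing $b$, and let $\varphi$ be smooth and psh on $\Omega'$. Apply (D) with $r=n-1$, and then Proposition 1.3. Since $e^{-G}$ is not integrable near any point of $\ell$, we obtain $F\in\O(\Omega')$ with $F=1/z_1$ on $\ell\cap\Omega'$ and
\begin{equation}\label{line}
\int_{\Omega'}|F|^2e^{-\varphi}d\nu_\eps\leq C\int_{\ell\cap\Omega'}|z_1|^{-2}e^{-\varphi}dV_\ell ,
\end{equation}
whenever the right side is finite. The constant does not depend on $\Omega'$, $\varphi$ or $\eps$.

\pa{Step three: passage to $L^p$} Let $m$ be the infimum of $\int_{\Omega'}|F_0|^pd\nu_\eps$ over all holomorphic extensions $F_0$ of $1/z_1$ from $\ell\cap\Omega'$ to $\Omega'$. It is finite, by (\ref{line}) with $\varphi=0$.

Given such an $F_0$ and $s>0$, use (\ref{line}) with $\varphi=(1-\frac p2)\log(|F_0|^2+s)$. The right side is then at most $CA$. H\"older's inequality yields
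$$m\leq\int_{\Omega'}|F|^pd\nu_\eps\leq(CA)^{p/2}\Big(\int_{\Omega'}(|F_0|^2+s)^{p/2}d\nu_\eps\Big)^{1-p/2}.$$
Let $s\to0$ and take the infimum over $F_0$. We get $m\leq(CA)^{p/2}m^{1-p/2}$, so $m\leq CA$.

Now let $\Omega'$ exhaust $\Omega$, with $\eps$ fixed. By Montel's theorem and Fatou's lemma, there is $F_\eps\in\O(\Omega)$, equal to $1/z_1$ on $\ell\cap\Omega$, with $\int_\Omega|F_\eps|^pd\nu_\eps\leq CA$. By $(*)$, some $\widetilde F\in\O(D)$ equals $1/z_1$ on $[b,0)$. This is impossible, since $0\in D$, and Proposition 2.1 follows. $\square$

\smallskip
For (ii) we need holomorphic functions adapted to a psh weight, with the exact power of $\delta$.

\st{Proposition 2.2}{There is a constant $C$, depending only on $\rho$, with the following property. For all $z\in D$ and $\varphi\in\P$ there is $F\in H^2(D)$ such that
$$F(z)=1,\qquad\int_M|F|^2e^{-\varphi}d\sigma\leq C\delta(z)^ne^{-\varphi(z)} .$$}

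{\it Proof.} Adding a small multiple of $\rho$ and using Richberg's uniform regularization, we may assume that $\varphi$ is smooth in $D$. Put $\delta_0=\delta(z)$, and let $\Lambda$ be a linear automorphism of $\C^n$ with
$$|\Lambda\xi|^2=B\Big(\frac{|\xi|^2}{\delta_0}+\frac{|\langle\partial\rho(z),\xi\rangle|^2}{\delta_0^2}\Big).$$
By Taylor's formula we can fix $B$, independently of $z$, so that $\delta_0/2<\delta<2\delta_0$ on $Q=\{\zeta:|\Lambda(\zeta-z)|<1\}$. The volume of $Q$ is at most $C\delta_0^{n+1}$. Apply (D) on the unit ball, with $r=n$ and $h=1$, and change variables. This gives $g\in\O(Q)$ with $g(z)=1$ and
\begin{equation}\label{ell}
\int_Q|g|^2e^{-\varphi}\delta^{-1}dV\leq C\delta_0^n\,e^{-\varphi(z)} .
\end{equation}

On $Q$ we have $|\partial\rho(\zeta)-\partial\rho(z)|\leq C\sqrt{\delta_0}$. Hence the Levi form of $e^{\rho/\delta_0}$ at $\zeta\in Q$ is at least
$$e^{-2}\Big(\frac{|\xi|^2}{\delta_0}+\frac{|\langle\partial\rho(\zeta),\xi\rangle|^2}{\delta_0^2}\Big)\geq c\,|\Lambda\xi|^2 .$$
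Fix a smooth $\theta\leq0$ on $(0,\infty)$, equal to $\log t$ near $0$ and to $0$ for $t\geq1/2$. For a large $T$, independent of $z$, the function
$$G(\zeta)=n\,\theta(|\Lambda(\zeta-z)|^2)+T\big(e^{\rho(\zeta)/\delta_0}-1\big)$$
is then psh and negative on $D$. Moreover $e^G$ is smooth, $e^{-G}$ is not integrable near $z$, and $\{G<-T\}\subset Q$.

Proposition 1.3 and (\ref{ell}) provide $F_\eps\in\O(D)$ with $F_\eps(z)=1$ and
$$\int_D|F_\eps|^2e^{-\varphi}d\nu_\eps\leq C\delta_0^n\,e^{-\varphi(z)}.$$
They form a normal family. Lemma 1.4, for the empty set and the exponent $2$, finishes the proof. $\square$

\smallskip
By Lemma 1.2, condition (ii) is equivalent to the conclusion of the next statement.

\st{Proposition 2.3}{There is a constant $C$ such that each $z\in D$ admits a compact set $L\subset M\setminus K$ with}
\begin{equation}\label{dual}
e^{u(z)}\leq C\delta(z)^{-n}\int_Le^u\,d\sigma\qquad\hbox{\it for all }u\in\P .
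\end{equation}

{\it Proof.} Let $X$ be the Fr\'echet space of CR functions in $L^1_{loc}(M\setminus K)$. By (B) and Proposition 2.1, each $f\in X$ has a unique extension $Ef\in\O(D)$. The continuity in (B) shows that $E$ has a closed graph. So for each $z$ the functional $f\mapsto Ef(z)$ is continuous, and hence weakly continuous.

Fix $z$ and an exhaustion of $M\setminus K$ by compact sets $L_j$. Suppose that, for some $R>0$ and every $j$, there is $u_j\in\P$ with
$$u_j(z)=0,\qquad\int_{L_j}e^{u_j}d\sigma<R .$$
It suffices to prove that $R\geq c\,\delta(z)^n$, with $c$ independent of $z$.

Let $F_j$ be given by Proposition 2.2 for $\varphi=(\frac2p-1)u_j$. By H\"older's inequality,
$$\int_{L_j}|F_j|^pd\sigma\leq C\delta(z)^{np/2}R^{1-p/2}.$$
A subsequence of ${\bf 1}_{L_j}F_j$ converges weakly in $L^p(M)$ to a function $f$, and $\int_M|f|^pd\sigma$ obeys the same bound. Along it, $F_j\to f$ weakly in $L^1_{loc}(M\setminus K)$. Therefore $f\in X$ and $Ef(z)=\lim F_j(z)=1$.

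Since $K$ is $L^p$-removable, $f$ is CR on $M$, and $Ef$ is its extension in $H^p(D)$. Now (\ref{pt}) gives $1\leq C(R\,\delta(z)^{-n})^{1-p/2}$, as required. $\square$

\se{3. Proof of Theorem 1: sufficiency} Assume (i) and (ii), so that (\ref{dual}) holds by Lemma 1.2. It is enough to treat $p=1$. Let $f\in L^1(M)$ be CR off $K$. By (B) and (i), there is $F\in\O(D)$ with boundary value $f$ in $L^1_{loc}(M\setminus K)$. We must control its growth near $K$.

\smallskip{\sc 3.1. A kernel.} For $z\in D$ and $\xi=\zeta-z$, consider the modified Levi polynomial
$$\Phi_z(\zeta)=2\delta(z)-2\sum_j\rho_{z_j}(z)\xi_j-\sum_{j,k}\rho_{z_jz_k}(z)\xi_j\xi_k .$$
For a small $r_0>0$, Taylor's formula gives $\Re\Phi_z(\zeta)\geq\delta(z)+|\xi|^2/2$ when $\zeta\in\overline D$ and $|\xi|\leq r_0$. Let $C_0=(4/r_0^2)^{n+1}$. Put $k_z=\max(|\Phi_z|^{-n-1},C_0)$ for $|\xi|<r_0$, and $k_z=C_0$ elsewhere. Then $\log k_z\in\P$ and $k_z(z)\geq(2\delta(z))^{-n-1}$.

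As usual (\cite{RA}, Chapter VII), $\Im\Phi$ serves as a local coordinate on $M$ and on $M_t$. Since $\int_{\R\times\R^{2n-2}}(t+|s|+|x|^2)^{-n-1}ds\,dx=C/t$, we get
\begin{equation}\label{ker}
\int_Mk_z(\zeta)\,d\sigma(\zeta)\leq\frac C{\delta(z)},\qquad\int_{M_t}k_z(\zeta)\,d\sigma(z)\leq\frac Ct\quad(\zeta\in M).
\end{equation}
The first inequality and Lemma 1.2, with $u=\log k_z$, give the lower bound for the entropy stated in the introduction.

\st{Lemma 3.2}{For every $z\in D$,}
\begin{equation}\label{maj}
|F(z)|\leq C\,\delta(z)\int_{M\setminus K}|f|\,k_z\,d\sigma .
\end{equation}

{\it Proof.} Let $L$ be as in (\ref{dual}). We first pass to a domain whose closure misses $K$. Choose an open set $U\supset K$ with $\overline U\cap L=\emptyset$, and a smooth $\chi_1$ equal to $1$ on $U$ and to $-1$ on $L$. For large $A$, the function $\beta=\chi_1+A\rho$ is psh and $\beta(z)<0$.

Take $\chi\in{\cal C}^\infty_c(U)$ with $0\leq\chi\leq1$ and $\chi=1$ on $K$. Put $\delta'=\delta-s\chi$, where $0<s<1/(2A)$ is so small that $D'=\{\delta'>0\}$ is a smooth strictly pseudoconvex domain. Then $\overline{D'}\cap K=\emptyset$, the domains $D'$ and $D$ coincide near $L$, and $\beta\geq1/2$ on $D\setminus D'$. In particular $z\in D'$.

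Let $u$ be continuous on $\overline{D'}$ and psh in $D'$. For large $N$, the function equal to $\max(u,N\beta)$ on $\{\beta<1/2\}$ and to $N\beta$ on $\{\beta>1/4\}$ is a well defined element of $\P$. It agrees with $u$ on $L\cup\{z\}$. So (\ref{dual}) holds for $u$, with the same constant. Taking $u=\log(|P|+\eps)+\log k_z$ and letting $\eps\to0$, we find
\begin{equation}\label{alg}
|P(z)|\leq C\,\delta(z)\int_L|P|\,k_z\,d\sigma,\qquad P\in\O(D')\cap{\cal C}(\overline{D'}).
\end{equation}
By the density statement in (A), this extends to all $P\in H^1(D')$.

It remains to see that $F\in H^1(D')$. The function $v=(1+|F|^2)^{1/2}$ is smooth and subharmonic, and it is integrable on $D$ outside any neighborhood of $K$. Let $\theta\geq0$ be smooth, equal to $1$ on $D'$ and to $0$ near $K$. By Green's formula,
$$\int_{\delta>t}\theta(\delta-t)\,\Delta v\,dV=\int_{\delta>t}v\,\Delta\big(\theta(\delta-t)\big)dV+\int_{M_t}v\,\theta\,|\nabla\delta|\,d\sigma .$$
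The right side stays bounded as $t\to0$. Since $\delta'\leq\delta$, it follows that $\int_{D'}\delta'\Delta v\,dV<\infty$. The same formula on $D'$, with $\delta'$ for $\delta$ and $1$ for $\theta$, now bounds the integrals of $v$ over $\{\delta'=t\}$. Thus $F\in H^1(D')$, and (\ref{alg}) gives (\ref{maj}). $\square$

\pa{End of proof of Theorem 1} Integrating (\ref{maj}) over $M_t$ and using (\ref{ker}), we obtain $F\in H^1(D)$. Its boundary value is CR on $M$ and equals $f$ almost everywhere on $M\setminus K$. So we only have to show that $\sigma(K)=0$.

Apply (\ref{maj}) to the constant $1$ and integrate over the copy $K_t\subset M_t$ of $K$:
$$\sigma(K)\leq C\int_{M\setminus K}\Big(t\int_{K_t}k_z(\zeta)\,d\sigma(z)\Big)d\sigma(\zeta).$$
The expression in parentheses is bounded by (\ref{ker}). It tends to $0$ with $t$ for each $\zeta\notin K$. Dominated convergence gives $\sigma(K)=0$. This establishes Theorem 1, and Corollary 1 with it. $\square$

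\se{4. Sets of vanishing codimension-one measure} We prove Theorem 2. Necessity is part of Theorem 1. Let $K$ be $\W$-removable with ${\cal H}^{2n-2}(K)=0$, and let $f\in L^1(M)$ be CR off $K$. As in Section 3, $f$ has an extension $F\in\O(D)$, and it suffices to show that $F\in H^1(D)$. The function $v=(1+|F|^2)^{1/2}$ is psh.

Let $\pi_j:\C^n\to\C^{n-1}$ omit the coordinate $z_j$. The compact set $\pi_j(K)$ has measure zero. Take a test function $0\leq\theta\leq1$ on its complement, and let $\Xi$ be the pull-back by $\pi_j$ of $\theta$ times the volume form. This form is closed and positive, so Stokes' formula gives
$$I(t):=\int_{M_t}v\,d^c\rho\wedge\Xi=\int_{\delta>t}v\,dd^c\rho\wedge\Xi+\int_{\delta>t}(\delta-t)\,dd^cv\wedge\Xi .$$
Both terms increase as $t$ decreases. The support of $\Xi$ misses $K$, hence
$$I(t)\leq\lim_{s\to0}I(s)=\int_M(1+|f|^2)^{1/2}\,d^c\rho\wedge\Xi\leq C(1+\|f\|_{L^1}),$$
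with $C$ independent of $\theta$.

On $M_t$ we have $d^c\rho\wedge\Xi=c_n(\theta\circ\pi_j)|\rho_{z_j}|^2|\nabla\rho|^{-1}d\sigma$. Where $\rho_{z_j}\neq0$, the restriction of $\pi_j$ to $M_t$ is a submersion, so $\pi_j^{-1}(\pi_j(K))$ has measure zero there. Let $\theta$ increase to $1$ off $\pi_j(K)$, and sum over $j$. We get a bound for $\int_{M_t}v\,|\nabla\rho|\,d\sigma$ which is independent of $t$. This proves Theorem 2. $\square$

\se{5. A polynomially convex singularity} We prove Theorem 3. Let $D$ be the unit ball, with $\sigma(M)=1$. Replacing $\gamma$ by $\gamma+r^{2n-1}$, we may assume that ${\cal H}^\gamma$-null sets are $\sigma$-null. Let $\Pi_0,\Pi_1,\dots$ be the real hyperplanes on which one of the $2n$ real coordinates takes a given rational value. Put $\eta_k=2^{-k-4}$, so that $\sum_{k\geq0}\eta_k=1/8$.

\smallskip{\sc 5.1. The construction.} We define polynomials $F_k$ and relatively open sets $U_k\subset\overline D$, beginning with $F_0=1$ and $U_0=\overline D\cap\{|z|>1/2\}$.

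Given $F_k$ and $U_k$, put $m_k=\max_{\overline D}|F_k|$. Choose a compact set $L_k\subset(M\cap U_k)\setminus\Pi_k$ so large that $N_k=(M\cap U_k)\setminus L_k$ satisfies
$$e^{m_k}\sigma(N_k)\leq\eta_k .$$
Cover $L_k$ by finitely many caps $C_i=\{z\in\overline D:\Re\langle z,a_i\rangle>t_i\}$, with $|a_i|=1$ and $1-\eta_k<t_i<1$, whose closures lie in $U_k\setminus\Pi_k$. For small $\tau>0$ put
$$U_{k+1}=\bigcup_i\{z\in\overline D:|\Re\langle z,a_i\rangle-t_i|<\tau\}.$$
As $\tau\to0$, the set $M\cap\overline{U_{k+1}}$ shrinks to a finite union of $(2n-2)$-spheres, which is ${\cal H}^\gamma$-null. So we can fix $\tau<\eta_k$ such that this set has $\gamma$-content less than $\eta_k$, and such that $\overline{U_{k+1}}\subset U_k\setminus\Pi_k$.

By Runge's theorem there are polynomials $q_i$ in one variable, as close as we wish to $1$ on $\{|\zeta|\leq1,\ \Re\zeta\leq t_i-\tau\}$ and to $0$ on $\{|\zeta|\leq1,\ \Re\zeta\geq t_i+\tau\}$. Put $F_{k+1}(z)=F_k(z)\prod_iq_i(\langle z,a_i\rangle)$. Outside $U_{k+1}$, this polynomial is close to $0$ on the caps and close to $F_k$ off them. We may therefore arrange that
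\begin{align}
|F_{k+1}-F_k|&\leq\eta_k&&\hbox{on }\overline D\setminus U_k,\label{r1}\\
|F_{k+1}|&\leq\eta_k+m_k{\bf 1}_{N_k}&&\hbox{on }M\cap(U_k\setminus U_{k+1}).\label{r2}
\end{align}

\smallskip{\sc 5.2. The set.} Let $K=\bigcap U_k=\bigcap\overline{U_k}$. It is a compact subset of $M$ with ${\cal H}^\gamma(K)=0$, and it misses every $\Pi_k$. Its projections to the coordinate lines are thus totally disconnected, with connected complements. By the theorems of Runge and Stone--Weierstrass, polynomials are dense in ${\cal C}(K)$. So $K$ is polynomially convex. The set $M\setminus K$ is connected, since it contains the dense connected set $M\cap\bigcup\Pi_k$. By (E), $K$ is $\W$-removable.

\smallskip{\sc 5.3. The function.} By (\ref{r1}), the $F_k$ converge locally uniformly on $\overline D\setminus K$ to a function $F$, holomorphic in $D$, with $|F(0)|\geq7/8$. Its restriction $f$ to $M\setminus K$ is continuous and CR. By (\ref{r1}) and (\ref{r2}),
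$$|f|\leq\tfrac18+m_k{\bf 1}_{N_k}\qquad\hbox{on }M\cap(U_k\setminus U_{k+1}),$$
and these sets partition $M\setminus K$. The choice of $N_k$ gives
$$\int_Me^{|f|}d\sigma<\infty,\qquad\int_M|f|\,d\sigma\leq\tfrac14 .$$
So $f\in L^p(M)$ for all $p<\infty$. If $f$ were CR on $M$, its extension in $H^1(D)$ would be $F$, by the uniqueness in (B). The mean value property would give $|F(0)|\leq1/4$, which is false. This proves Theorem 3. $\square$

\end{document}
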